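\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hess}{\mathsf{Hess}}
\DeclareMathOperator{\Four}{Four}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\uE}{\underline{\mathbb E}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
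\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathscr D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hecke}{\mathbf H}
\newcommand{\lra}{\longrightarrow}

\title{Hessenberg functor as an integral transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cB$ be the flag variety of a connected reductive group $G$ over an
algebraically closed field. Brosnan, Hong and Lee proved that
microlocalization at the identity of $G$ turns Lusztig's character functor
into their Hessenberg functor, and deduced that the Hessenberg character is a
trace. We give a more elementary proof. Both functors are integral transforms
of the same complex on $T_\cB$, and the two kernels agree because the Fourier
kernel on $\A^1$ has no compactly supported cohomology. The proof needs no
theorem about Fourier transforms or monodromic sheaves, and it is the same in
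every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\Bbbk$ and a connected reductive group $G$
over it, with Lie algebra $\fg$, Weyl group $W$ and flag variety $\cB$. For
$x\in\cB$, let $\fb_x\subset\fg$ be the corresponding Borel subalgebra. Put
$b=\dim\fb_x$ and $d=\dim\cB$, so that $\dim\fg=d+b$. The tangent and
cotangent spaces of $\cB$ at $x$ are $\fg/\fb_x$ and $\fb_x^\perp$. The
inclusions $\fb_x^\perp\subset\fg^\vee$ together form the moment map
\[
\eta:T_\cB^\vee\lra\fg^\vee .
\]
This map is proper, and its image is the coadjoint nilpotent cone $\cN^\vee$.
Complexes on $\cN^\vee$ will be viewed as complexes on $\fg^\vee$, through
extension by zero.

Brosnan, Hong and Lee \cite{BHL} study the $W$-action on the cohomology of
regular semisimple Hessenberg varieties by comparing two functors on the Hecke
category. Our aim is to simplify the proof of this comparison, which is their
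main theorem.

\subsection{Hecke category and Hessenberg character}
Sheaves are either Betti sheaves with coefficients in $\EE=\C$, if
$\Bbbk\subseteq\C$, or \'etale sheaves with coefficients in
$\EE=\overline{\mathbb Q}_\ell$, where $\ell\ne\operatorname{char}\Bbbk$. All
functors are derived, and $\sD_G(X)$ is the bounded constructible equivariant
derived category of a $G$-variety $X$.

The Hecke category $\mathsf H_G$ consists of the semisimple complexes in
$\sD_G(\cB\times\cB)$. Its product is
\[
F_1\star F_2=\pr_{13*}(\pr_{12}^*F_1\otimes\pr_{23}^*F_2)[-d],
\]
where the $\pr_{ij}$ are the projections $\cB^3\to\cB^2$. Its split
Grothendieck ring is the Iwahori--Hecke algebra $\hecke$ over
$\cA=\mathbb Z[u^{\pm1/2}]$ \cite[Theorem~7.3.8]{Achar}.

Let $\mu_\Delta$ be microlocalization along the diagonal
$\Delta\subset\cB\times\cB$ (see Section~\ref{s:micro}). The \emph{Hessenberg
functor} and the \emph{Hessenberg character}
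$\widehat h:\hecke\to\Rep W\otimes\cA$ are defined in \cite{BHL} by
\begin{equation}\label{eq:hess}
\Hess=\eta_*\mu_\Delta,\qquad
\widehat h([F])=\sum_n\big[\Hom\big(\mathrm{Spr}^\vee,
{}^p\mathcal H^n(\Hess F)\big)\big]\,u^{n/2}.
\end{equation}
Here $\mathrm{Spr}^\vee=\eta_*\uE[2d]$ is the Springer sheaf. Its $W$-action
is constructed in \cite{BHL} under the standing assumption that $\fg$ has a
regular semisimple element. We make this assumption only when speaking of
$\widehat h$.

\subsection{Relation to Lusztig's character functor}
Consider the correspondence
\[
G\xleftarrow{\ p_G\ }G\times\cB\xrightarrow{\ \sigma_G\ }\cB\times\cB,
\qquad p_G(g,x)=g,\quad\sigma_G(g,x)=(x,gx),
\]
which is equivariant when $G$ acts on itself by conjugation. \emph{Lusztig's
character functor} is $\Ch=p_{G*}\sigma_G^*$. Write $\mu_e$ for
microlocalization along $\{e\}\subset G$. Tate twists are to be ignored for
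Betti sheaves.

The following is \cite[Theorem~B]{BHL}.

\begin{introthm}[Theorem~\ref{thm:comparison} and Corollary~\ref{cor:trace}]
\label{thm:main}
The functors $\mu_e\circ\Ch$ and $\Hess[-b](-b)$ on $\mathsf H_G$ are
naturally isomorphic. Moreover,
\[
\Hess(F_1\star F_2)\simeq\Hess(F_2\star F_1)
\]
naturally in $F_1,F_2\in\mathsf H_G$, and
$\widehat h(a_1a_2)=\widehat h(a_2a_1)$ for all $a_1,a_2\in\hecke$.
\end{introthm}

In \cite{BHL}, this theorem is combined with Lusztig's multiplicity formula to
compute $\widehat h$. We do not revisit that application.

\subsection{Integral kernels}
We write the two functors in Theorem~\ref{thm:main}, evaluated at $F$, as
integral transforms of the specialization $L=\spe_\Delta F$. Their kernels are
complexes on $\fg^\vee\times T_\cB$ that do not depend on $F$, and we identify
them by integrating over the cosets of $\fb_x$ in $\fg$. The model is the
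following identity for a function $L$ and a nontrivial additive character
$\chi$ over a finite field:
\[
\sum_{v\in\fg}\chi(\xi(v))\sum_{x\in\cB}L(x,v+\fb_x)
=\sum_{x\,:\,\xi\in\fb_x^\perp}|\fb_x|
\sum_{\tau\in\fg/\fb_x}\chi(\xi(\tau))\,L(x,\tau).
\]
The identity holds because the values of $\chi$ sum to zero. Likewise, the
only property of the Fourier kernel $\cJ$ that we use is
\begin{equation}\label{eq:V}\tag{V}
R\Gamma_c(\A^1,\cJ)=0.
\end{equation}
This condition is also necessary (Remark~\ref{rem:necessary}).

\subsection{Earlier work}
The only previous proof of Theorem~\ref{thm:main} known to us is the original
one, which pastes together four commutative squares of functors
\cite[Propositions~4.5 and~4.7]{BHL}. Over $\C$, these squares are closely
related to the rules of Kashiwara and Schapira for direct and inverse images
of microlocalizations \cite[Propositions~4.3.4 and~4.3.5]{KS}.

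Two of the squares concern the Fourier transform of monodromic complexes, and
the main saving is here. For one of them, \cite{BHL} quotes the theorem that
the transform exchanges $f^!$ with $({}^tf)_*$, up to shift, for a linear map
$f$ \cite[Lemma~A.3.5]{BBMY}, and later passes from $f^!$ to $f^*$ by
Poincar\'e duality. Such formulas are usually derived from Fourier inversion,
as in \cite{Khan}. For the transform used over a general field, inversion is
the main theorem of Wang's paper \cite{Wang}, and it fails for arbitrary
complexes \cite[Remark~3.1]{Wang}. To enter the monodromic category, one also
needs Verdier's theorem that specializations are monodromic
\cite[(SP1)]{Verdier}. We replace all of this by one computation of stalks,
Lemma~\ref{lem:kernel}. That computation is a variant of the classical
orthogonality relation, which is one of the steps in proofs of inversion; see
\cite[Section~1.2]{Laumon}, \cite[Section~2]{Wang} and
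\cite[Lemma~2.1.3]{SXY}. Our point is that this step alone suffices.

The other two squares concern specialization. For these we keep the idea of
\cite{BHL}, which goes back to Verdier, of deforming the correspondence. We
check smoothness on the fibers over $\A^1$, much as \'etaleness is checked in
\cite[Lemma~5.6]{BHL}. This makes the general pullback statement
\cite[Proposition~3.2]{BHL} and its \'etale local coordinates unnecessary.

Finally, \cite{BHL} takes the trace property of $\Ch$ from Trinh
\cite[Lemma~2.7.1]{Trinh}. We include a proof for completeness. It is the
familiar rotation of flags, which originates with Lusztig
\cite[Sections~2 and~6]{Lusztig}; see also \cite{BZN}.

\subsection{Organization}
Section~\ref{s:micro} contains the definitions, states the standard facts that
we use, and verifies \eqref{eq:V}. Theorem~\ref{thm:main} is proved in
Section~\ref{s:comparison}. No result of \cite{BHL} is used in the proofs.

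\section{Nearby cycles and Fourier kernels}\label{s:micro}

This section fixes our conventions for microlocalization, which agree with
those of \cite[Section~3]{BHL}.

\subsection{Notation}
We identify $\sD_G(X)$ with the constructible derived category of the stack
$[X/G]$ \cite{BL,LO}. The functors and canonical morphisms recalled in this
section are compatible with smooth base change, so they are defined
equivariantly whenever the underlying maps are equivariant. Whether a morphism
in $\sD_G(X)$ is invertible can be tested on stalks at closed points of $X$.

We use base change for $f_!$, the projection formula
$f_!(f^*K\otimes K')\simeq K\otimes f_!K'$, and the equality $f_!=f_*$ for
proper $f$. If $f$ is a Zariski locally trivial $\A^n$-bundle, then the trace
map gives
\begin{equation}\label{eq:affine}
f_!f^*K\simeq K[-2n](-n).
\end{equation}
See \cite[Chapters~II and~III]{KS} and
\cite[Expos\'es~XVII and~XVIII]{SGA4}.

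\subsection{Specialization}
For a variety $M$ over $\A^1$, let $M_0$ and $M^\circ$ be its parts over $0$
and $\Gm$, and let $\psi_M$ be the nearby cycle functor, from complexes on
$M^\circ$ to complexes on $M_0$. For a morphism $f:M\to M'$ over $\A^1$, there
are canonical isomorphisms
\begin{equation}\label{eq:nearby}
\psi_{M'}f^\circ_*\simeq f_{0*}\psi_M\quad\text{if $f$ is proper},
\qquad
\psi_M(f^\circ)^*\simeq f_0^*\psi_{M'}\quad\text{if $f$ is smooth};
\end{equation}
see \cite[2.1.7]{SGA7} and \cite[Lemma~4.1.7]{Achar}.

Let $Z$ be a smooth closed subvariety of a smooth variety $X$, with ideal
sheaf $\mathcal I$. The deformation to the normal bundle is
\[
M_Z=\Spec_X\bigoplus_{n\in\mathbb Z}\mathcal I^nt^{-n},
\qquad\text{where }\mathcal I^n=\mathcal O_X\text{ for }n\le0.
\]
It is flat over $\A^1=\Spec\Bbbk[t]$, with $M_Z^\circ=X\times\Gm$ and
$(M_Z)_0=N_{Z/X}$ \cite[Chapter~5]{Fulton}. As the formula shows, a morphism
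of pairs $f:(X,Z)\to(X',Z')$ induces a morphism $M_Z\to M_{Z'}$. Over $\Gm$ it
is $f\times\mathrm{id}$, and over $0$ it is the map of normal bundles given by
$df$. Following Verdier \cite{Verdier}, the \emph{specialization} of a complex
$F$ on $X$ is
\[
\spe_ZF=\psi_{M_Z}(F\boxtimes\uE_{\Gm}).
\]
The normal bundle of $\Delta$ is identified with $T_\cB$ by
$(\tau,\tau')\mapsto\tau'-\tau$.

\subsection{Fourier kernels and microlocalization}
Let $V\to Z$ be a vector bundle of rank $n$. Write $\pr_1,\pr_2$ for the
projections of $V\times_ZV^\vee$, and $m:V\times_ZV^\vee\to\A^1$ for the
pairing. The \emph{Fourier transform} and \emph{microlocalization} are
\begin{equation}\label{eq:four}
\Four_VL=\pr_{2!}(\pr_1^*L\otimes m^*\cJ)[n],
\qquad\mu_Z=\Four_{N_{Z/X}}\circ\spe_Z.
\end{equation}
Depending on the setting, the complex $\cJ$ on $\A^1$ is one of the following.
\begin{enumerate}
\item (Fourier--Sato) The constant sheaf on the closed half-plane
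$\operatorname{Re}z\le0$, extended by zero.
\item (Fourier--Deligne) The Artin--Schreier sheaf of a nontrivial additive
character.
\item (Wang) The complex $j_*\uE$, where
$j:\A^1\setminus\{1\}\hookrightarrow\A^1$.
\end{enumerate}
Formula \eqref{eq:four} makes sense for every $L$, monodromic or not. In case
(1) the kernel is not algebraically constructible, so expressions involving it
are read in the equivariant derived category of all sheaves on the complex
points. This contains $\sD_G$ as a full subcategory.

\begin{lemma}\label{lem:V}
Each of the three kernels satisfies \eqref{eq:V}.
\end{lemma}

\begin{proof}
(1) The one-point compactification of a closed half-plane is a closed disc,
whose reduced cohomology vanishes.

(2) Let $\wp:\A^1\to\A^1$ be the Artin--Schreier covering. Then
$\uE\oplus\cJ$ is a direct summand of $\wp_!\uE$, and
$H_c^*(\A^1,\wp_!\uE)=H_c^*(\A^1,\uE)$ is one-dimensional.

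(3) This is observed in \cite[Section~2]{Wang}. Let $\bar\jmath$ be the
inclusion of $\A^1\setminus\{1\}$ in $\mathbb P^1$. Then
$R\Gamma_c(\A^1,\cJ)[1]$ is the cone of the restriction
$R\Gamma(\A^1\setminus\{1\},\uE)\to(\bar\jmath_*\uE)_\infty$. On both sides,
the cohomology has a basis consisting of $1$ and the Kummer class of $z-1$, so
the cone is zero.
\end{proof}

\section{Comparison of the two functors}\label{s:comparison}

We first specialize the character functor, and then compare two integral
kernels. The trace property is proved last.

\subsection{Specialization of the character functor}
The infinitesimal version of the correspondence defining $\Ch$ is
\[
\fg\xleftarrow{\ p_\fg\ }\fg\times\cB\xrightarrow{\ \sigma_\fg\ }T_\cB,
\qquad p_\fg(v,x)=v,\quad\sigma_\fg(v,x)=v+\fb_x\in\fg/\fb_x.
\]

\begin{lemma}\label{lem:sp}
There is an isomorphism
$\spe_e\circ\Ch\simeq p_{\fg*}\sigma_\fg^*\spe_\Delta$ of functors on
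$\sD_G(\cB\times\cB)$.
\end{lemma}

\begin{proof}
The map $\sigma_G$ sends $\{e\}\times\cB$ to $\Delta$, and
$M_{\{e\}\times\cB}=M_e\times\cB$. We thus have an equivariant correspondence
over $\A^1$,
\[
M_e\xleftarrow{\ p\ }M_e\times\cB\xrightarrow{\ \sigma\ }M_\Delta,
\]
whose fiber is $(p_G,\sigma_G)$ at $t\ne0$ and $(p_\fg,\sigma_\fg)$ at $t=0$.
The projection $p$ is proper. Both $\sigma_G$ and $\sigma_\fg$ are smooth,
because $\fg$ surjects onto every tangent space of $\cB$. A morphism of
varieties over $\A^1$ whose source is flat over $\A^1$ is smooth as soon as it
is smooth on every fiber \cite[17.8.2]{EGA}, so $\sigma$ is smooth. Now apply
\eqref{eq:nearby} to
$\Ch F\boxtimes\uE_{\Gm}\simeq
p^\circ_*(\sigma^\circ)^*(F\boxtimes\uE_{\Gm})$.
\end{proof}

\subsection{The two kernels}
Let $Y=\fg^\vee\times T_\cB$, with projections $\alpha:Y\to\fg^\vee$ and
$\beta:Y\to T_\cB$. Consider the equivariant maps
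\begin{align*}
q&:\fg^\vee\times\fg\times\cB\lra Y,
 &(\xi,v,x)&\mapsto(\xi,\sigma_\fg(v,x)),\\
i&:S=T_\cB\times_\cB T_\cB^\vee\lra Y,
 &(\tau,\zeta)&\mapsto(\eta(\zeta),\tau).
\end{align*}
The map $q$ is an $\A^b$-bundle. The map $i$ is a closed embedding, which
identifies $S$ with the set of pairs $(\xi,\tau)$ such that
$\tau\in\fg/\fb_x$ and $\xi|_{\fb_x}=0$. The source of $q$ carries the
invariant function $\varphi(\xi,v,x)=\xi(v)$, and $S$ carries the invariant
function $m$.

\begin{lemma}\label{lem:kernel}
There is a canonical equivariant isomorphism
$q_!\varphi^*\cJ\simeq i_!m^*\cJ[-2b](-b)$.
\end{lemma}

\begin{proof}
The fiber of $q$ over $y=(\xi,v+\fb_x)$ is the coset $v+\fb_x\subset\fg$, and
$\varphi$ restricts to the affine function $\xi$ on it. If $y\notin S$, this
function is nonconstant, so it makes the coset a trivial $\A^{b-1}$-bundle
over $\A^1$. By base change, \eqref{eq:affine} and \eqref{eq:V},
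\[
(q_!\varphi^*\cJ)_y\simeq R\Gamma_c(\A^1,\cJ)[2-2b](1-b)=0.
\]
Hence $q_!\varphi^*\cJ\simeq i_!i^*q_!\varphi^*\cJ$. Let
$q_S:q^{-1}(S)\to S$ be the restriction of $q$. On $q^{-1}(S)$ we have
$\varphi=m\circ q_S$, so base change and \eqref{eq:affine} give
\[
i^*q_!\varphi^*\cJ\simeq q_{S!}q_S^*m^*\cJ\simeq m^*\cJ[-2b](-b).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:comparison}
There is an isomorphism $\mu_e\circ\Ch\simeq\Hess[-b](-b)$ of functors
$\sD_G(\cB\times\cB)\to\sD_G(\fg^\vee)$. In particular, $\mu_e\circ\Ch$ takes
values in $\sD_G(\cN^\vee)$.
\end{theorem}

\begin{proof}
Let $F\in\sD_G(\cB\times\cB)$ and $L=\spe_\Delta F$. On $S$ we have
$\alpha i=\eta\circ\pr_2$ and $\beta i=\pr_1$. Since $\eta$ is proper,
\eqref{eq:four} and the projection formula for $i$ give
\begin{equation}\label{eq:first}
\begin{split}
\Hess F&\simeq(\alpha i)_!\big((\beta i)^*L\otimes m^*\cJ\big)[d]\\
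&\simeq\alpha_!\big(\beta^*L\otimes i_!m^*\cJ\big)[d].
\end{split}
\end{equation}

By Lemma~\ref{lem:sp}, $\mu_e\Ch F\simeq\Four_\fg(p_{\fg!}\sigma_\fg^*L)$. Let
$p':\fg^\vee\times\fg\times\cB\to\fg^\vee\times\fg$ be the projection. By base
change, the pullback of $p_{\fg!}\sigma_\fg^*L$ to $\fg^\vee\times\fg$ is
$p'_!(\beta q)^*L$. The projection formula, first for $p'$ and then for $q$,
therefore gives
\begin{equation}\label{eq:second}
\begin{split}
\mu_e\Ch F
&\simeq(\alpha q)_!\big((\beta q)^*L\otimes\varphi^*\cJ\big)[d+b]\\
&\simeq\alpha_!\big(\beta^*L\otimes q_!\varphi^*\cJ\big)[d+b].
\end{split}
\end{equation}

Substituting Lemma~\ref{lem:kernel} into \eqref{eq:second} and comparing with
\eqref{eq:first}, we get $\mu_e\Ch F\simeq(\Hess F)[-b](-b)$. This is natural
in $F$, since \eqref{eq:first} and \eqref{eq:second} are natural and
Lemma~\ref{lem:kernel} does not involve $F$.
\end{proof}

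\begin{remark}\label{rem:necessary}
The proof applies to any bounded constructible complex $\cJ$ on $\A^1$
satisfying \eqref{eq:V}, whether or not the resulting transform is invertible.
Conversely, for $G\ne\{e\}$ the theorem forces \eqref{eq:V}. Indeed,
$\dim\cN^\vee\le2d<\dim\fg$, so we may choose
$\xi\in\fg^\vee\setminus\cN^\vee$. Take $F=\uE_{\cB\times\cB}$. The stalk of
$\Hess F$ at $\xi$ is zero. Since $\Ch F$ is a constant complex, the stalk of
$\mu_e\Ch F$ at $\xi$ is $R\Gamma(\cB,\uE)\otimes R\Gamma_c(\A^1,\cJ)$, up to
shift and twist.
\end{remark}

\subsection{Trace property}
It remains to prove the last two assertions of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:trace}
We have $\Hess(F_1\star F_2)\simeq\Hess(F_2\star F_1)$, naturally in
$F_1,F_2\in\sD_G(\cB\times\cB)$. Consequently,
$\widehat h(a_1a_2)=\widehat h(a_2a_1)$ for all $a_1,a_2\in\hecke$.
\end{corollary}

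\begin{proof}
By Theorem~\ref{thm:comparison}, it is enough to prove the first assertion for
$\Ch$. Let $Q=G\times\cB\times\cB$, and define equivariant maps
\[
\rho(g,x,y)=g,\qquad f(g,x,y)=(x,y),\qquad r(g,x,y)=(g,y,gx).
\]
The maps sending $(g,x,y)$ to $(g,x)$ and to $(x,y,gx)$ exhibit $Q$ as the
fiber product of $\sigma_G$ and $\pr_{13}$. By base change,
\begin{equation}\label{eq:conv}
\Ch(F_1\star F_2)[d]\simeq\rho_!\big(f^*F_1\otimes(fr)^*F_2\big).
\end{equation}
Since $r$ is an automorphism of $Q$ over $G$, we have
$\rho_!\simeq\rho_!r^*$. Thus \eqref{eq:conv} is isomorphic to
\begin{equation}\label{eq:rotated}
\rho_!\big((fr)^*F_2\otimes(fr^2)^*F_1\big).
\end{equation}

Now $fr^2(g,x,y)=(gx,gy)$. The arrows $g:(x,y)\to(gx,gy)$ form an isomorphism
between the morphisms of stacks $[Q/G]\to[\cB^2/G]$ induced by $f$ and $fr^2$;
compatibility with the action of $h\in G$ is the equality $(hgh^{-1})h=hg$.
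Hence $(fr^2)^*\simeq f^*$ as functors $\sD_G(\cB\times\cB)\to\sD_G(Q)$. So
\eqref{eq:rotated} is the right side of \eqref{eq:conv} with $F_1$ and $F_2$
exchanged, which is $\Ch(F_2\star F_1)[d]$.

By \eqref{eq:hess}, the value $\widehat h([F])$ depends only on the
isomorphism class of $\Hess F$. The second assertion therefore holds for
$a_1=[F_1]$ and $a_2=[F_2]$ with $F_1,F_2\in\mathsf H_G$. These classes
generate $\hecke$ as an abelian group, so it holds in general.
\end{proof}

\end{document}
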